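\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bth}{B\langle\theta\rangle}
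\newcommand{\Bdy}{B\langle\partial_y\rangle}

\title{Indicial polynomials and good formal decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teyssier proved that a meromorphic connection $\cM$ with poles along a smooth divisor $D$ has good formal decomposition exactly at the points near which the solution complexes of $\cM$ and $\End\cM$ restrict to local systems on $D$. We give a short algebraic proof. The condition on solutions produces ordinary differential equations with nonzero indicial polynomials. These equations bound the poles of formal horizontal endomorphisms, so that the Levelt--Turrittin decomposition lifts from a single transverse curve. The proof uses no Stokes theory, no resolution of turning points and no earlier criterion for goodness.
\end{abstract}
\maketitle

This paper explains, by elementary means, why the solutions of an integrable system of differential equations detect the points where its formal structure degenerates.

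Take a flat meromorphic connection $\cM$ in the variables $x=(x_1,\dots,x_n)$ and $y$, with poles along the hyperplane $D$ of equation $y=0$. Put
$$
B=\CC[[x,y]],\qquad K=B[y^{-1}].
$$
When $n=0$, the theorem of Levelt and Turrittin splits $\cM$ over $K$, once a root of $y$ has been adjoined, into regular connections twisted by exponentials $e^{\varphi}$. When $n>0$, such a splitting may fail to exist. If it exists, and if the leading polar coefficients of the $\varphi$ and of their differences do not vanish at the origin, one says that $\cM$ has \emph{good formal decomposition} at the origin \cite{Sab}. See Definition \ref{defgood}. The other points of $D$ are the \emph{turning points}.

On the analytic side, one has the complex $\Sol\cM=R\mathcal{H}om_{\cD}(\cM^{\mathrm{an}},\cO)$ of holomorphic solutions. We call its restriction to $D$ a \emph{local system} if its cohomology sheaves are locally constant. By Mebkhout's perversity theorem \cite{Meb}, these sheaves then vanish outside degree $1$. The following result was conjectured by Teyssier in \cite{TeyThesis}, where the direct implication is obtained, and proved by him in \cite{Tey}.

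\begin{theorem}[Teyssier]\label{main}
Consider a meromorphic connection $\cM$ on a smooth complex algebraic variety $X$, with poles along a smooth divisor $D$, and a point $p\in D$. Then $\cM$ has good formal decomposition at $p$ if and only if $(\Sol\cM)_{|D}$ and $(\Sol\End\cM)_{|D}$ are local systems near $p$.
\end{theorem}

The proof in \cite{Tey} reduces to surfaces through a criterion of Andr\'e \cite{And} and resolves the turning point by the theorem of Kedlaya and Mochizuki \cite{Ked,Moc}. It then constructs moduli spaces of Stokes torsors on the resolution and studies their geometry. Apart from basic algebra, the proof below takes two inputs, both found in textbooks: the relation between the characteristic variety and the solution complex (Fact \ref{factKS}), and the Levelt--Turrittin theorem in \emph{one} variable (Fact \ref{factLT}). It treats all dimensions at once. The first input turns Theorem \ref{main} into the equivalence of (i) and (ii) in the following formal statement, whose terms are defined in \ref{setup} and \ref{nonchar}.

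\begin{theorem}\label{formal}
For a connection $M$ over $K$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ has good formal decomposition.
\item $M$ and $\End M$ are non characteristic.
\item $M$ and $\End M$ are finitely generated over the ring $\Bdy$.
\end{enumerate}
\end{theorem}

Let us describe the main implication, from (iii) to (i). Put $\theta=y\partial_y$. A noetherian argument shows that each element of $M$ or $\End M$ is killed by an operator $\sum p_i(x,y)\theta^i$ whose \emph{indicial polynomial} $\sum p_i(0,0)\theta^i$ is nonzero. Now restrict $M$ to the curve $C$ of equation $x=0$. After ramification, the restriction splits into Jordan blocks. The projectors on these blocks extend horizontally, as power series in $x$ with coefficients in $\CC((y))$. The only danger is that the pole orders of these coefficients are unbounded. But the roots of the indicial polynomials bound them, so $M$ splits. Gauss's lemma, applied to the same operators, then shows that the exponential factors are good.

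The paper is organized as follows. Section 1 constructs the operators. Section 2 reduces Theorem \ref{main} to Theorem \ref{formal} and treats the two easier implications. Section 3 lifts the decomposition from $C$ and concludes.

\section{Indicial polynomials of formal connections}

\subsection{Why indicial polynomials?}
The rank one connection $d-d(x/y)$ in two variables has a turning point at the origin. Its restriction to $x=0$ is trivial, and the horizontal section $1$ of that restriction extends to
$$
e^{x/y}=\sum_{l\geq 0}\frac{x^l}{l!\,y^l}\in\CC((y))[[x]].
$$
This series does not belong to $K$. It is killed by $y\theta+x$, an operator all of whose coefficients vanish at the origin. We shall see that this kind of vanishing, for $M$ or for $\End M$, accounts for every turning point.

\subsection{Relation with \cite{Tey} and with other work}
Our starting point is taken from \cite{Tey}: the condition on the solution complexes makes subvarieties transverse to $D$ non characteristic. There it serves to restrict solution complexes. Here it serves to obtain finite generation over $\Bdy$.

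Goodness is characterized by Newton polygons in \cite[3.4.1]{And} and by spectral norms in \cite[4.4.2]{Ked}, in both cases through the pair $M$, $\End M$. The idea of splitting $M$ by means of $\End M$ is already present in Kedlaya's work. On surfaces, Hu and Teyssier \cite{HT} express the characteristic cycle through Kedlaya's irregularity $b$-divisor, which gives another link between the two sides of Theorem \ref{main}. None of these results is used below.

The operators of Proposition \ref{admissible} are weak, relative versions of the $b$-functions of Kashiwara \cite{Kas} and Malgrange \cite{Mal}, and the filtration in its proof is modelled on theirs. They are also close in spirit to the Fuchsian systems of \cite{LMF}. Bounding poles by an indicial equation goes back to Fuchs and Frobenius.

\subsection{Formal setup}\label{setup}
Let $A=\CC[[x_1,\dots,x_n]]$, with maximal ideal $\fm$. Thus $B=A[[y]]$ and $K=B[y^{-1}]$. A \emph{connection} over $K$ is a finitely generated $K$-module $N$ with commuting actions of $\partial_{x_1},\dots,\partial_{x_n},\partial_y$ satisfying the Leibniz rule. An element is \emph{horizontal} if all these operators kill it. The restriction $N_{|C}=N/\fm N$ is a differential module over $\CC((y))$.

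Every connection is projective over $K$. Indeed, its Fitting ideals are stable under the partial derivatives. A nonzero stable ideal contains a nonzero element of $B$, some iterated derivative of which is a unit. So each Fitting ideal is $0$ or $K$, whence the claim. In particular, $N$ is torsion free and its rank is the dimension of $N_{|C}$. Since $K$ is factorial, connections of rank one are free.

For an integer $e\geq1$, put $t=y^{1/e}$, $B_e=A[[t]]$, $K_e=B_e[t^{-1}]$ and $N_e=K_e\otimes_KN$. All that we say about $(B,K,y)$ applies to $(B_e,K_e,t)$. By restriction of scalars, $N_e$ is also a connection over $K$, and it contains $N$.

For $\varphi\in K$, put $\cE^{\varphi}=(K,d+d\varphi)$. We call $\varphi$ \emph{good} if $\varphi\in B$ or if $y^k\varphi$ is a unit of $B$ for some $k\geq1$. A connection $R$ is \emph{regular} if $R=L[y^{-1}]$ for a finitely generated $B$-submodule $L$ stable under $\theta$ and the $\partial_{x_i}$. Requiring $L$ to be free would change nothing below.

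\begin{definition}\label{defgood}
A connection $M$ over $K$ has \emph{good formal decomposition} if, for some $e\geq1$, there is an isomorphism
$$
M_e\simeq\bigoplus_a\cE^{\varphi_a}\otimes R_a
$$
where the $R_a$ are regular connections over $K_e$, and where all the $\varphi_a$ and all the $\varphi_a-\varphi_b$ are good elements of $K_e$.
\end{definition}

In the situation of Theorem \ref{main}, choose local coordinates $(x,y)$ centred at $p$ such that $D$ is given by $y=0$. The \emph{formalization} of $\cM$ at $p$ is the connection $B\otimes_{\cO_{X,p}}\cM_p$ over $K$. Good formal decomposition of $\cM$ at $p$ means that of its formalization.

\subsection{Admissible connections}
Let $\Bth\subset\Bdy$ be the ring of operators $P=\sum_i p_i\theta^i$ with $p_i\in B$. Since $\theta y=y(\theta+1)$, the ideal $y\Bth$ is two-sided, and the quotient is the commutative polynomial ring $A[\theta]$. Reducing further modulo $\fm$ gives a ring homomorphism
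$$
\Bth\longrightarrow\CC[\theta],\qquad P\longmapsto\overline{P}=\sum_ip_i(0,0)\theta^i .
$$
We call $\overline P$ the \emph{indicial polynomial} of $P$.

\begin{definition}
An element $u$ of a connection is \emph{admissible} if $Pu=0$ for some $P\in\Bth$ with $\overline P\neq0$. A connection is \emph{admissible} if all its elements are.
\end{definition}

\begin{proposition}\label{admissible}
For a connection $N$ over $K$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $N$ is finitely generated over $\Bdy$.
\item $N$ is admissible.
\item $N$ is generated over $K$ by finitely many admissible elements.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the identity of operators
\begin{equation}\label{commute}
\partial_y\,y^{-k}=y^{-k-1}(\theta-k).
\end{equation}

Assume (a) and let $u\in N$. Put $V=\Bth u$ and $V_k=y^{-k}V$. The $V_k$ increase with $k$, and $\partial_yV_k\subset V_{k+1}$. Their union $W$ is thus a $\Bdy$-submodule of $N$. The ring $\Bdy$ is noetherian, since its graded ring is a polynomial ring over $B$. Hence $V_k$ generates $W$ for large $k$. As $\Bdy=B+\partial_y\Bdy$, we get
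\begin{equation}\label{generate}
W=V_k+\partial_yW\qquad\text{for large }k.
\end{equation}
By \eqref{commute}, the map
\begin{equation}\label{graded}
\partial_y:V_j/V_{j-1}\longrightarrow V_{j+1}/V_j
\end{equation}
identifies with the action of $\theta-j$ on $V/yV$. The latter is a cyclic $A[\theta]$-module, so it is noetherian. The eigenspaces of $\theta$ in it are submodules in direct sum, so only finitely many of them are nonzero. We can therefore fix $k$ such that \eqref{generate} holds and \eqref{graded} is injective for all $j>k$.

Write $y^{-k-1}u=v+\partial_yw$ with $v\in V_k$ and $w\in W$. Then $\partial_yw\in V_{k+1}$, and the injectivity of \eqref{graded} forces $w\in V_k$. So $v=y^{-k}P_0u$ and $w=y^{-k}P_1u$ with $P_0,P_1\in\Bth$. By \eqref{commute}, the operator
$$
P=1-yP_0-(\theta-k)P_1
$$
kills $u$. Since $\overline P(k)=1$, this proves (b).

Clearly (b) implies (c). Assume (c), let $u$ be one of the generators, and let $Pu=0$ with $\overline P\neq0$. Choose $k_0$ such that $\overline P(k)\neq0$ for all integers $k\geq k_0$. For such a $k$, division by $\theta-k$ in $A[\theta]$ gives $P=q-yP_0-(\theta-k)P_1$, with $P_0,P_1\in\Bth$ and $q$ a unit of $A$. Since $y^{-k}\Bth=\Bth y^{-k}$, we get
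$$
q\,y^{-k-1}u=y^{-k}P_0u+\partial_yy^{-k}P_1u\in\Bdy\,y^{-k}u .
$$
By induction on $k$, we have $Ku\subset\Bdy\,y^{-k_0}u$. This proves (a).
\end{proof}

\begin{corollary}\label{ramify}
If a connection $N$ is finitely generated over $\Bdy$, then $N_e$ is an admissible connection over $K_e$ for every $e\geq1$.
\end{corollary}

\begin{proof}
If $\sum p_i\theta^i$ kills $u\in N$, then $\sum p_i(\theta-j/e)^i$ kills $t^ju$. Since $N$ is admissible, $N_e=\bigoplus_{0\leq j<e}t^jN$ therefore satisfies (c) as a connection over $K$. So it is admissible over $K$. It is then admissible over $K_e$, because $B\subset B_e$ and $\theta=e^{-1}t\partial_t$.
\end{proof}

\section{Reduction of Theorem \ref{main} to a formal statement}

\subsection{Non characteristic connections}\label{nonchar}
Filter $B\langle\partial_x,\partial_y\rangle$ by the order of operators. The graded ring is $B[\xi_1,\dots,\xi_n,\eta]$, where $\xi_i$ and $\eta$ are the symbols of $\partial_{x_i}$ and $\partial_y$. Recall that a \emph{good filtration} of a connection $N$ is an exhaustive filtration $(F_j)_{j\geq0}$, compatible with the order filtration, such that $\gr N$ is finitely generated over $B[\xi,\eta]$.

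\begin{definition}
A connection $N$ is \emph{non characteristic} if it has a good filtration such that $\xi_1,\dots,\xi_n$ act nilpotently on $\gr N$.
\end{definition}

The same then holds for every good filtration, since the radical of the annihilator of $\gr N$ does not depend on that choice \cite[Appendix D]{HTT}. The property passes to finite direct sums. It also passes to subconnections, by means of the induced filtration.

\begin{fact}[{\cite[11.3.3 and 8.4.1]{KS}}]\label{factKS}
Let $D$ be a smooth divisor in a complex manifold $X$.
\begin{enumerate}[\rm(1)]
\item The characteristic variety $\Char\cN$ of a coherent $\cD_X$-module $\cN$ equals the microsupport of $\Sol\cN$.
\item A bounded complex of sheaves has microsupport inside $T^*_XX\cup T^*_DX$ if and only if its cohomology sheaves are locally constant on $D$ and on $X\setminus D$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{dictionary}
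Let $X,D,p$ be as in Theorem \ref{main}. Let $\cN$ be a meromorphic connection with poles along $D$, and let $N$ be its formalization at $p$. Then $(\Sol\cN)_{|D}$ is a local system near $p$ if and only if $N$ is non characteristic.
\end{lemma}

\begin{proof}
We work analytically near $p$. The $\cD_X$-module $\cN$ is coherent. Outside $D$, its characteristic variety lies in the zero section and $\Sol\cN$ is a local system. By Fact \ref{factKS}, the first condition thus means that $\xi_1,\dots,\xi_n$ vanish on $\Char\cN$ above a neighbourhood of $p$. Choose a good filtration of $\cN$. By coherence and the Nullstellensatz, this vanishing means that the $\xi_i$ act nilpotently on $\gr\cN_p$. Now $B$ is faithfully flat over $\cO_{X,p}$. So the filtration induces a good filtration of $N$ with $\gr N=B\otimes\gr\cN_p$, and the $\xi_i$ are nilpotent on $\gr N$ if and only if they are nilpotent on $\gr\cN_p$.
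\end{proof}

\begin{lemma}\label{finite}
A non characteristic connection $N$ is finitely generated over $\Bdy$.
\end{lemma}

\begin{proof}
As the $\xi_i$ act nilpotently, $\gr N$ is finitely generated over $B[\eta]$. Lifts of homogeneous generators generate $N$ over $\Bdy$.
\end{proof}

\subsection{Good connections are non characteristic}

\begin{lemma}\label{direct}
Let $\varphi\in K_e$ be good and let $R$ be a regular connection over $K_e$. Then $\cE^\varphi\otimes R$, viewed as a connection over $K$, is non characteristic.
\end{lemma}

\begin{proof}
If $\varphi\in B_e$, then $\cE^\varphi\otimes R$ is regular, so we may assume $\varphi=0$, and we put $k=0$. Otherwise, let $k\geq1$ be the pole order of $\varphi$ in $t$. Put $h=k+e$. Write $R=L[t^{-1}]$ as in the definition of regularity, and identify $\cE^\varphi\otimes R$ with $R$ as a module. In $\cE^\varphi\otimes R$, the operators $\theta$ and $\partial_{x_i}$ send $t^lL$ to $t^{l-k}L$ for all $l\in\ZZ$. Hence the finitely generated $B$-modules $F_j=t^{-jh}L$, $j\geq0$, form an exhaustive filtration with
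$$
\partial_yF_j\subset F_{j+1},\qquad \partial_{x_i}F_j\subset yF_{j+1}.
$$

The map $t^lL/t^{l+1}L\to t^{l-h}L/t^{l-h+1}L$ induced by $\partial_y$ identifies with an endomorphism of the finitely generated $A$-module $L/tL$. If $k\geq1$, it is multiplication by the unit $(t^k\theta\varphi)_{|t=0}$. If $k=0$, it is $\theta+l/e$, which is surjective for $l\ll0$ by Nakayama's lemma. In both cases $F_{j+1}=F_j+\partial_yF_j$ for large $j$, so the filtration is good. Finally,
$$
\partial_{x_i}^hF_j\subset y^hF_{j+h}\subset F_{j+h-1},
$$
so $\xi_i^h$ acts by zero on the graded module.
\end{proof}

\section{Decomposition via horizontal endomorphisms}

\subsection{A lifting criterion}

\begin{proposition}\label{lift}
Let $N$ be a connection over $K$ whose dual $N^\vee$ is admissible. Then every horizontal element of $N_{|C}$ lifts uniquely to a horizontal element of $N$.
\end{proposition}

\begin{proof}
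Let $\widehat K=\CC((y))[[x]]$ be the $\fm$-adic completion of $K$. Its elements are the series $f=\sum_{j\in\ZZ}f_jy^j$ with $f_j\in A$ tending $\fm$-adically to $0$ as $j\to-\infty$. Such a series lies in $K$ if and only if $f_j=0$ for $j\ll0$. The module $\widehat N=\widehat K\otimes_KN$ contains $N$.

Reduction modulo $\fm$ identifies the common kernel of the $\partial_{x_i}$ in $\widehat N$ with $N_{|C}$. This is the formal Cauchy theorem: the inverse map is induced by
$$
v\longmapsto\sum_{\alpha\in\mathbb{N}^n}\frac{(-x)^\alpha}{\alpha!}\,\partial_x^\alpha v .
$$
The identification commutes with $\partial_y$. So a horizontal element of $N_{|C}$ has a unique horizontal lift $s\in\widehat N$, and we must show that $s\in N$. As $N$ is projective, it suffices to show that $f=\langle u,s\rangle$ lies in $K$ for every $u\in N^\vee$.

Choose $P\in\Bth$ with $Pu=0$ and $\overline P\neq0$. Since $s$ is horizontal, $Pf=\langle Pu,s\rangle=0$. Choose $j_0$ such that $\overline P(j)\neq0$ for all integers $j<j_0$. We claim that $f_j=0$ for all $j<j_0$. If not, let $l$ be the largest integer such that all these $f_j$ lie in $\fm^l$. Let $j<j_0$ be the smallest index with $f_j\notin\fm^{l+1}$. It exists because $f\in\widehat K$. Write $P=\sum_{i\geq0}y^iP_i(x,\theta)$ with $P_i\in A[\theta]$. The coefficient of $y^j$ in $Pf$ is
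$$
\sum_{i\geq0}P_i(x,j-i)f_{j-i}\equiv\overline P(j)f_j\not\equiv0\pmod{\fm^{l+1}} .
$$
This contradicts $Pf=0$.
\end{proof}

\subsection{Lifting the Levelt--Turrittin decomposition}
A \emph{Jordan block} of size $r$ over $\CC((y))$ is a differential module with a basis $w_1,\dots,w_r$ such that $\theta w_j=\lambda w_j+w_{j+1}$, where $\lambda\in\CC[y^{-1}]$ and $w_{r+1}=0$. The \emph{shift} $w_j\mapsto w_{j+1}$ is a horizontal endomorphism of the block.

\begin{fact}[{\cite{Lev}, \cite[Chapter 3]{PS}}]\label{factLT}
Every finite dimensional differential module over $\CC((y))$ becomes a direct sum of Jordan blocks over $\CC((y^{1/e}))$ for some $e\geq1$.
\end{fact}

\begin{proposition}\label{split}
Let $M$ be a connection over $K$. Assume that $\End M$ is admissible and that $M_{|C}$ is a direct sum of Jordan blocks. Then $M$ is a direct sum of connections $M_a$, each of which has a basis where the connection matrix is
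$$
d\varphi_a\cdot\Id+\,\Gamma_a\frac{dy}{y}
$$
with $\varphi_a\in K$ and $\Gamma_a$ a constant matrix.
\end{proposition}

\begin{proof}
The trace pairing identifies $\End M$ with its dual. By Proposition \ref{lift}, restriction is thus an isomorphism between the algebras of horizontal endomorphisms of $M$ and of $M_{|C}$. Lifting the projectors on the blocks and the shifts, we obtain a decomposition $M=\bigoplus M_a$ with the following properties. Each $M_a$ restricts to one block, say of size $r$, and carries a horizontal endomorphism $\nu$ which lifts the shift and satisfies $\nu^r=0$.

The connection $M_a/\nu M_a$ has rank one, as one sees on $C$. So it is free. Let $v\in M_a$ lift a generator. From $M_a=Kv+\nu M_a$ and $\nu^r=0$, we deduce that $v,\nu v,\dots,\nu^{r-1}v$ generate $M_a$. They form a basis, since $M_a$ has rank $r$. As $\nu$ is horizontal, the connection matrix in this basis is $\sum_{j<r}\omega_j\nu^j$ for some $1$-forms $\omega_j$ with coefficients in $K$. The matrices $\nu^j$ are constant, linearly independent and commute. So integrability says that the $\omega_j$ are closed. Termwise integration gives
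$$
\omega_j=d\psi_j+c_j\frac{dy}{y},\qquad\psi_j\in K,\quad c_j\in\CC .
$$
Change the basis by the matrix $\exp(-\sum_{j\geq1}\psi_j\nu^j)$, which has entries in $K$ because $\nu$ is nilpotent. The connection matrix becomes $d\psi_0\cdot\Id+(\sum_jc_j\nu^j)\,dy/y$.
\end{proof}

\subsection{Goodness of the exponential factors}

\begin{lemma}\label{gauss}
Let $u$ be a nonzero admissible element of a connection over $K$. If $\theta u=(\theta(\varphi)+c)u$ with $\varphi\in K$ and $c\in\CC$, then $\varphi$ is good.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ has a pole of order $k\geq1$. Put $g=y^k(\theta(\varphi)+c)\in B$. Then $g\equiv-ky^k\varphi\not\equiv0$ modulo $y$, and we have to show that $g(0,0)\neq0$.

The operator $S=y^k\theta-g$ kills $u$. Let $P\in\Bth$ satisfy $Pu=0$ and $\overline P\neq0$. Division in $K\langle\theta\rangle$ gives $P=QS+f$ with $f\in K$. Then $fu=0$, so $f=0$. Let $l\geq0$ be minimal such that $y^lQ\in\Bth$. If $l>0$, then $y^lQ$ and $S$ have nonzero images in the domain $A[\theta]$, while their product $y^lP$ has image zero. Hence $l=0$. It follows that $0\neq\overline P=\overline Q\,\overline S=-g(0,0)\,\overline Q$.
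\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{formal}}
We begin with Theorem \ref{formal}. Assume (i), and take a decomposition as in Definition \ref{defgood}. Then $M$ is a subconnection of $M_e$, and $\End M$ is a subconnection of
$$
\End M_e\simeq\bigoplus_{a,b}\cE^{\varphi_a-\varphi_b}\otimes\Hom(R_b,R_a).
$$
The connections $\Hom(R_b,R_a)$ are regular, so Lemma \ref{direct} gives (ii). By Lemma \ref{finite}, (ii) implies (iii).

Assume (iii). By Fact \ref{factLT}, we can choose $e$ such that $(M_e)_{|C}$ is a direct sum of Jordan blocks. By Corollary \ref{ramify}, $M_e$ and $\End M_e$ are admissible over $K_e$. Proposition \ref{split} gives $M_e=\bigoplus M_a$, where $M_a$ has connection matrix $d\varphi_a\cdot\Id+\,\Gamma_a\,dt/t$. In particular $M_a\simeq\cE^{\varphi_a}\otimes R_a$ with $R_a$ regular. Lemma \ref{gauss}, applied over $K_e$ to a constant eigenvector of $\Gamma_a$, shows that $\varphi_a$ is good. The summand $\Hom(M_b,M_a)$ of $\End M_e$ has a connection matrix of the same shape, with $\varphi_a-\varphi_b$ in place of $\varphi_a$. So the same lemma shows that $\varphi_a-\varphi_b$ is good. This gives (i), and Theorem \ref{formal} is proved.

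Finally, let $\cM$ and $p$ be as in Theorem \ref{main}, and let $M$ be the formalization of $\cM$ at $p$. The formalization of $\End\cM$ is $\End M$. By Lemma \ref{dictionary}, $(\Sol\cM)_{|D}$ and $(\Sol\End\cM)_{|D}$ are local systems near $p$ if and only if $M$ satisfies (ii). Theorem \ref{main} is therefore the equivalence of (i) and (ii). \qed

\end{document}
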